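\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cd}{\operatorname{cd}_{\mathbb{Q}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\uu}{\mathfrak{u}}

\begin{document}

\title{The Asynchronously Automatic Non-Uniform Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lattices acting on real hyperbolic space are known to be automatic.
We prove that no other irreducible non-uniform lattice in a semisimple Lie group
is even asynchronously automatic. This includes the complex, quaternionic and
octonionic hyperbolic lattices, the Hilbert modular groups, and arithmetic groups
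of every positive $\Q$-rank. The result follows from a general restriction on the
subgroups of top cohomological dimension in an asynchronously automatic group.
We translate the geometry of such a subgroup into a question about loops in the
word acceptor, and we answer that question by cutting and pasting words.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{S:Introduction}

In this paper we determine which irreducible non-uniform lattices in semisimple
Lie groups are asynchronously automatic. To do so we develop a way of reading the
structure of a cusp from a language of normal forms, even when the normal forms
wander far from the cusp. The method applies to any group of finite rational
cohomological dimension.

A group is automatic if it has a regular language of normal forms in which the
words for neighboring elements stay close when they are read at the same speed.
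It is asynchronously automatic if the two words are allowed to be read at
different speeds. The basic reference for both notions is the book of Epstein,
Cannon, Holt, Levy, Paterson and Thurston \cite{ECHLPT}, and Rees \cite{Rees}
surveys the later work. The second class is much larger than the first. For
instance, it contains all of the Baumslag--Solitar groups.

Lattices have been test cases for the theory from the start. Geometrically finite
groups acting on real hyperbolic space are automatic \cite[Chapter 11]{ECHLPT},
while $SL_n(\Z)$ is not automatic for $n\geq 3$ \cite[Chapter 10]{ECHLPT}. The
proof of the second fact shows that some cycles need exponentially large
fillings. Leuzinger and Young \cite{LY} obtained such cycles for all irreducible
non-uniform lattices of higher rank. These arguments leave the asynchronous
problem open, since an asynchronously automatic group can have an exponential
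Dehn function.

The closest earlier results on the asynchronous side concern groups of the kind
that appear in cusps. A finitely generated nilpotent group is asynchronously
automatic only if it is virtually abelian \cite[Chapter 8]{ECHLPT}, and Brady
\cite{Brady} proved that lattices in Sol are not asynchronously automatic. In a
different direction, the case of Thompson's group $F$ was recently settled in
\cite{F}. The results on nilpotent and Sol groups do not pass to a larger group
that contains them. Asynchronous normal forms need not be quasi-geodesic, so the
normal form of an element of a cusp need not stay near the cusp. Moreover, in
higher rank the cusp group need not be solvable or even amenable.

Let $\Gamma$ be an irreducible non-uniform lattice in a connected semisimple Lie
group with trivial center and no compact factors, and let $X$ be the associated
symmetric space. We prove that
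\begin{equation}
\label{main}
\Gamma \text{ is asynchronously automatic}
\iff X \text{ is a real hyperbolic space.}
\end{equation}
In particular, such a lattice is asynchronously automatic only when it is already
automatic.

In Section \ref{S:Definitions} we recall the facts about asynchronous automatic
structures that we use. In Section \ref{S:Top} we consider a subgroup $P$ of $G$
with non-zero homology in the top dimension of $G$. We show that all but
finitely many points of $P$ lie close to a normal form which still has a long way
to go and which ends in $P$. The principle behind this, that a cycle of top
dimension cannot be moved off its support, is familiar from the work of Gersten
\cite{Gersten} and of Bestvina, Kleiner and Sageev \cite{BKS}. In Section
\ref{S:Cusps} we find such a subgroup $P$ in each lattice, together with a normal
nilpotent subgroup $N$ of $P$.

Section \ref{S:Types} contains the main theorem. Informally, it says that if $G$
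is asynchronously automatic and $N$ contains its centralizer in $P$, then some
element of $N$ has finitely many conjugates in $P$ and has infinite order in
$N/[N,N]$. To prove it we sort the points of $P$ by the state in which the word
acceptor passes them. We show that almost every point is passed in a state with
a loop along $N$, and then we compare the loops at nearby points. Only $N$ has to
be amenable, and this is what allows us to treat all lattices at once. The
equivalence (\ref{main}) follows, because only real hyperbolic cusps have an
element of the required kind.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Asynchronous Automatic Structures}
\label{S:Definitions}

We begin by fixing notation for words and automata. Let $A$ be a finite set that
generates the group $G$ as a monoid. We write $\|g\|$ for the word length of $g$
with respect to $A\cup A^{-1}$, and we put $\dist(g,g')=\|g^{-1}g'\|$. A word $w$
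over $A$ has length $|w|$ and value $\overline w\in G$. The value of its prefix
of length $i$ is denoted by $w(i)$.

\begin{definition}
A \textit{$D$-matching} of two words $u$ and $u'$ is a sequence of pairs of
integers that starts at $(0,0)$ and ends at $(|u|,|u'|)$, such that
\begin{enumerate}
\item at each step each coordinate increases by $0$ or $1$, and
\item $\dist(u(i),u'(j))\leq D$ for every pair $(i,j)$ in the sequence.
\end{enumerate}
\end{definition}

If $G$ is asynchronously automatic, then it has an asynchronous automatic
structure with uniqueness \cite[Sections 7.2 and 7.3]{ECHLPT}. That is, there are
a set $A$ as above, a regular language $L$ over $A$, and an integer $K\geq 1$
with the following two properties.
\begin{enumerate}
\item[(\textbf{A1})] Each $g\in G$ is the value of exactly one word $u_g\in L$.
\item[(\textbf{A2})] If $\dist(g,g')\leq 1$, then $u_g$ and $u_{g'}$ have a
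$K$-matching.
\end{enumerate}
Matchings can be composed, so $u_g$ and $u_{g'}$ have a $KR$-matching whenever
$\dist(g,g')\leq R$.

Fix a deterministic finite automaton that accepts $L$, and discard every state
that is not visited by an accepted word. We say that a word \textit{reaches} the
state $q$ if it leads from the start state to $q$. A \textit{loop} at $q$ is a
non-empty word that leads from $q$ to $q$.

\begin{lemma}
\label{L:Unique}
$ $
\begin{enumerate}
\item Two words that lead from a state $q$ to a state $q'$ and have the same
value are equal. In particular, the value of a loop is not $1$.
\item There is a strictly increasing function $\Delta$ from the non-negative
integers to themselves such that $|v|\leq \Delta(\|\overline v\|)$ for every
factor $v$ of a word in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend both words to accepted words, using the same prefix and the same
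suffix, and apply (\textbf{A1}). By (1), only finitely many factors have their
values in a given ball, and this proves (2).
\end{proof}

Note that $\Delta(r)\geq r$. For $0\leq\tau\leq |u_g|$ we write
$$\Phi_\tau(g)=u_g(|u_g|-\tau)$$
for the point at which the normal form of $g$ has $\tau$ letters left.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Subgroups of Top Dimension}
\label{S:Top}

Let $G$ and $L$ be as in the previous section, and let $\cd G$ denote the
rational cohomological dimension of $G$. The normal form of an element of a
subgroup $P$ may come near $P$ only in its first and last few letters. We now
show that, when $P$ has top dimension, enough normal forms behave differently.

\begin{proposition}
\label{P:Cover}
Suppose that $\cd G\leq d$, where $d\geq 1$, and that $P$ is a subgroup of $G$
with $H_d(P;\Q)\neq 0$. Then there is a constant $C$ with the following property.
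For every $T\geq 1$, all but finitely many $p\in P$ satisfy
$$\dist(p,\Phi_\tau(p'))\leq C
\quad\text{for some } p'\in P \text{ and some } T\leq\tau\leq |u_{p'}|.$$
\end{proposition}

The point is that $C$ does not depend on $T$. The proof takes the rest of this
section. We choose a cycle that represents the homology of $P$, we slide it
backward along the normal forms, and we check that it still covers $P$.

\medskip
\begin{center}
\textbf{Step 1 \quad The cycle $c$.}
\end{center}

A $k$-simplex is an element of $G^{k+1}$. Let $B_k$ be the rational vector space
with the $k$-simplices as a basis. With the usual boundary map, $B_*$ is a free
resolution of $\Q$ over $\Q G$. There is also a projective resolution of length
at most $d$. Mapping $B_*$ to it and back gives a $G$-equivariant chain map
$$\theta:B_*\rightarrow B_*$$
that is equivariantly homotopic to the identity and vanishes on $B_{d+1}$.

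We also allow infinite chains, provided that their simplices have bounded
diameter. For each $r$ there are only finitely many $G$-orbits of $d$-simplices
of diameter at most $r$. Hence there is a number $\kappa(r)$ such that, for each
such simplex $\sigma$, all vertices of $\theta(\sigma)$ lie within $\kappa(r)$ of
the first vertex of $\sigma$. Thus $\theta$ extends to infinite $d$-chains, and
$\theta(\partial b)=0$ for every $(d+1)$-chain $b$.

The chains that are $P$-invariant and are supported on finitely many $P$-orbits
of simplices form a complex isomorphic to $\Q\otimes_{\Q P}B_*$. Its homology is
$H_*(P;\Q)$, and $\theta$ induces the identity on it. In this complex choose a
$d$-cycle $c$, with all its vertices in $P$, whose class is not zero. Then
$\theta(c)\neq 0$. Since $\theta(c)$ is $P$-invariant, there is a simplex
$\sigma_0$ such that $p\sigma_0$ occurs in $\theta(c)$ for every $p\in P$. Let
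$g_0$ be the first vertex of $\sigma_0$, and let the integer $R\geq 1$ bound the
diameters of the simplices of $c$.

\medskip
\begin{center}
\textbf{Step 2 \quad Sliding along the normal forms.}
\end{center}

Given $T$, define
$$T_0=T,\qquad T_{j+1}=\Delta(T_j+(K+1)R),$$
$$r_0=0,\qquad r_k=\Delta(r_{k-1}+2KR).$$
The numbers $r_k$ are independent of $T$. Let $\Sigma$ be the set of simplices of
dimension at most $d$ and diameter at most $R$ whose vertices are elements
$p\in P$ with $|u_p|\geq T_{2d}$. We construct a chain map $f$ from the span of
$\Sigma$ to $B_*$ such that, for $\sigma=(p_0,\ldots,p_k)\in\Sigma$,
\begin{enumerate}
\item[(a)] every simplex of $f(\sigma)$ has diameter at most $r_k$, and
\item[(b)] every vertex of $f(\sigma)$ has the form $\Phi_\tau(p_i)$ with
$T_{d-k}\leq\tau\leq T_{d+k}$.
\end{enumerate}

On vertices, put $f(p)=\Phi_{T_d}(p)$. Now let $k\geq 1$, and suppose that $f$
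has been defined in lower dimensions. Then $\zeta=f(\partial\sigma)$ is a reduced
cycle. Let $y=\Phi_\tau(p_i)$ be a vertex of $\zeta$, where
$T_{d-k+1}\leq\tau\leq T_{d+k-1}$. The words $u_{p_i}$ and $u_{p_0}$ have a
$KR$-matching, so we may choose an integer $\pi(y)$ with
$$\dist(y,\Phi_{\pi(y)}(p_0))\leq KR.$$
The triangle inequality and Lemma \ref{L:Unique} give
$$\pi(y)\leq\Delta(\tau+(K+1)R)\quad\text{and}\quad
\tau\leq\Delta(\pi(y)+(K+1)R).$$
Since $\Delta$ is strictly increasing, $\pi(y)$ lies in the integer interval
$I=[T_{d-k},T_{d+k}]$. Also, if $y$ and $y'$ are vertices of one simplex of
$\zeta$, then $|\pi(y)-\pi(y')|\leq r_k$.

The tuples in $I$ of diameter at most $r_k$ span an acyclic complex. Indeed, the
map that moves the largest point of $I$ down by one is chain homotopic to the
identity, and we may repeat this until one point remains. Hence $\pi(\zeta)$
bounds a chain in this complex. Let $\eta$ be the image of that chain under the
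map $j\mapsto\Phi_j(p_0)$, which does not increase distances. Then $\partial\eta$
is the image of $\zeta$ under $y\mapsto\Phi_{\pi(y)}(p_0)$. The prism between
$\zeta$ and this image is a chain $\eta'$ with
$\partial\eta'=\zeta-\partial\eta$, and its simplices have diameter at most
$r_{k-1}+2KR\leq r_k$. The chain $f(\sigma)=\eta+\eta'$ has boundary $\zeta$ and
satisfies (a) and (b).

\medskip
\begin{center}
\textbf{Step 3 \quad Comparing the two cycles.}
\end{center}

For $\sigma\in\Sigma$, consider the set of points within $T_{2d}$ of a vertex of
$\sigma$. The tuples in this set span an acyclic complex that contains $\sigma$
and $f(\sigma)$. By the acyclic carrier theorem there is a chain homotopy $h$
between $f$ and the inclusion such that $h(\sigma)$ lies in this complex. In
particular, $f$ and $h$ extend to infinite chains.

Let $c'$ be the part of $c$ that is supported on $\Sigma$. Only finitely many
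elements of $P$ have a normal form shorter than $T_{2d}$, so the chains $c-c'$
and $\partial c'$ are finite. Applying $\theta$ to
$$f(c')-c'=\partial h(c')+h(\partial c'),$$
we find that $\theta(f(c'))-\theta(c)$ is a finite chain. Therefore $p\sigma_0$
occurs in $\theta(f(c'))$ for all but finitely many $p\in P$. By (a), each such
$p$ is within
$$C=\kappa(r_d)+\|g_0\|$$
of a vertex of $f(c')$. By (b), that vertex is $\Phi_\tau(p')$ with $p'\in P$ and
$\tau\geq T$. This proves Proposition \ref{P:Cover}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Cusps of a Lattice}
\label{S:Cusps}

We now describe the subgroups to which Proposition \ref{P:Cover} will be applied.
Automata play no part in this section.

\begin{definition}
Let $G$ be a group. A \textit{cusp pair} in $G$ is a pair of subgroups $(P,N)$
such that
\begin{enumerate}
\item for some $d\geq 1$ we have $\cd G\leq d$ and $H_d(P;\Q)\neq 0$,
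\item $N$ is a non-trivial, finitely generated, torsion-free nilpotent normal
subgroup of $P$, and
\item $N$ contains its centralizer in $P$.
\end{enumerate}
An element of $N$ is a \textit{translation} if it has finitely many conjugates in
$P$ and its image in $N/[N,N]$ has infinite order.
\end{definition}

Let $N$ be a lattice in a simply connected nilpotent Lie group $U$ with Lie
algebra $\uu$. We will use the following standard facts, for which see
\cite[Chapter II]{Rag}.

\medskip
\begin{center}
\textbf{Properties of $N$}
\end{center}

\begin{enumerate}
\item An automorphism of $U$ that fixes $N$ pointwise is trivial. In particular,
the center of $N$ is central in $U$.
\item An element $z\in N$ has infinite order in $N/[N,N]$ if and only if
$\log z\notin[\uu,\uu]$.
\item If $x^a=y^a$ with $a\neq 0$, then $x=y$. It follows that an element with
finitely many conjugates in $N$ is central in $N$.
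\item Each $n\neq 1$ in $N$ is a positive power of a unique element that is not a
proper power in $N$. We call it the \textit{root} of $n$. All positive powers of
$n$ have the same root.
\end{enumerate}

Every finitely generated torsion-free nilpotent group is such a lattice. By
(1)--(3), the logarithm of a translation lies in the center of $\uu$ but not in
$[\uu,\uu]$.

\begin{proposition}
\label{P:Cusp}
Let $\Gamma$ be an irreducible non-uniform lattice in a connected semisimple Lie
group with trivial center and no compact factors. If the symmetric space $X$ is
not a real hyperbolic space, then $\Gamma$ has a cusp pair with no translation.
\end{proposition}

\begin{proof}
Rational cohomological dimension does not change on passing to a subgroup of
finite index, so we may replace $\Gamma$ by such a subgroup. In particular we
assume that $\Gamma$ is torsion-free.

\textbf{Real rank one.} Put $d=\dim X-1$. Since $\Gamma\backslash X$ is a
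non-compact aspherical manifold, $\cd\Gamma\leq d$. By Garland and Raghunathan
\cite{GR}, $\Gamma$ meets some maximal unipotent subgroup $U$ in a cocompact
lattice $N$ of $U$. The group $U$ has dimension $d$, so $H_d(N;\Q)\neq 0$ and
$(N,N)$ is a cusp pair. For the complex and quaternionic hyperbolic spaces of
dimension at least two, and for the octonionic hyperbolic plane, the center of
$\uu$ is equal to $[\uu,\uu]$. Thus there is no translation.

\textbf{Higher rank: the pair.} Suppose that the real rank is at least two. By
the arithmeticity theorem of Margulis \cite[Chapter IX]{Margulis}, we may assume
that the Lie group is $\mathbf G(\R)^0$ and that $\Gamma$ is an arithmetic
subgroup of $\mathbf G(\Q)$. Here $\mathbf G$ is a connected, adjoint,
$\Q$-simple group of $\Q$-rank $r\geq 1$. Put $d=\dim X-r$. Borel and Serre
\cite{BS} proved that $\Gamma$ has cohomological dimension $d$.

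Let $\mathbf S$ be a maximal $\Q$-split torus and let $\mathbf Z$ be its
centralizer. Let $\mathbf{ZU}$ be a minimal parabolic $\Q$-subgroup, with
unipotent radical $\mathbf U$, and let $\uu$ be the Lie algebra of $\mathbf U$.
We have an almost direct product $\mathbf Z=\mathbf{MS}$, where $\mathbf M$ is
connected and anisotropic over $\Q$. Put
$$N=\Gamma\cap\mathbf U(\R),\qquad \Lambda=\Gamma\cap\mathbf M(\R)^0,\qquad
P=N\Lambda.$$
By Godement's compactness criterion, $N$ and $\Lambda$ are cocompact lattices in
$\mathbf U(\R)$ and $\mathbf M(\R)^0$. The quotient of the connected group
$\mathbf U(\R)\mathbf M(\R)^0$ by a maximal compact subgroup is a contractible
manifold of dimension $d$. The group $P$ acts on it freely, properly and
cocompactly, and preserves its orientation. Hence $H_d(P;\Q)\neq 0$.

Next, $\mathbf Z$ acts faithfully on $\uu/[\uu,\uu]$. To see this, note that
$\mathbf Z$ is reductive, so $[\uu,\uu]$ has an invariant complement, and this
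complement generates $\uu$. An element of $\mathbf Z$ that acts trivially on
$\uu/[\uu,\uu]$ therefore acts trivially on $\uu$. It then acts trivially on the
opposite subalgebra $\uu^-$, which is dual to $\uu$ under the Killing form. The
subalgebra generated by $\uu$ and $\uu^-$ is a non-zero ideal defined over $\Q$,
so it is the whole Lie algebra of $\mathbf G$. Since $\mathbf G$ is adjoint, the
element is trivial. It follows that if $n\lambda$ centralizes $N$, with $n\in N$
and $\lambda\in\Lambda$, then $\lambda=1$. Thus $(P,N)$ is a cusp pair.

\textbf{Higher rank: there is no translation.} Let $\mathfrak z$ be the center of
$\uu$. We first check that it is irreducible over $\Q$ as a representation of
$\mathbf Z$. Over $\mathbb C$, the Lie algebra of $\mathbf G$ is a sum of simple
ideals $\mathfrak g_i$, which the Galois group permutes transitively, and
$\mathfrak z$ is the sum of the spaces $\mathfrak z\cap\mathfrak g_i$. A highest
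weight vector for $\mathbf Z$ in $\mathfrak z\cap\mathfrak g_i$ is killed by all
positive root vectors, so it spans the highest root space of $\mathfrak g_i$.
These summands are therefore irreducible and pairwise non-isomorphic. A
subrepresentation is a sum of some of them, and if it is defined over $\Q$ it
contains all of them or none.

Now suppose that $z$ is a translation. Then $\log z$ lies in $\mathfrak z$ but
not in $[\uu,\uu]$, so $\mathfrak z\cap[\uu,\uu]=0$. Every non-zero ideal of a
nilpotent Lie algebra meets the center non-trivially. Hence $\uu=\mathfrak z$,
and $\uu$ is irreducible over $\Q$. The weight spaces of $\mathbf S$ in $\uu$ are
subrepresentations defined over $\Q$, so there is only one weight. Since the
action is faithful, $r=1$.

The rational vectors in $\uu$ with finite $\Lambda$-orbit form a subspace that
contains $\log z$. This subspace is invariant under $\mathbf Z(\Q)$, which
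commensurates $\Lambda$ and is Zariski dense in $\mathbf Z$. So every rational
vector has a finite orbit, and by faithfulness $\Lambda$ is finite. Then
$\mathbf M(\R)$ is compact. Since $\mathbf Z$ contains a maximal $\R$-split torus
of $\mathbf G$, the real rank equals $r=1$, which is a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Periodic Types}
\label{S:Types}

Throughout this section $G$ is an asynchronously automatic group, with language
and automaton as in Section \ref{S:Definitions}, and $(P,N)$ is a cusp pair in
$G$. We first prove that the word acceptor passes almost every point of $P$ in a
state that has a loop along $N$. We then compare the loops at nearby points, and
this produces a translation.

\begin{definition}
A \textit{type} is a pair $t=(q,e)$, where $q$ is a state and $e\in G$.
\begin{enumerate}
\item $X_t$ is the set of $p\in P$ such that some word of value $pe$ reaches $q$.
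This word is unique by Lemma \ref{L:Unique}, and we denote it by $w_t(p)$.
\item $Y_t$ is the set of $y\in P$ such that $y=e\overline v$ for some word $v$
that leads from $q$ to an accept state. This word is unique by (\textbf{A1}), and
we denote it by $w^t(y)$.
\item The type $t$ is \textit{periodic} if there is a loop $v$ at $q$ with
$e\overline ve^{-1}\in N$. In this case we fix one such loop $v_t$, and we put
$n_t=e\overline{v_t}e^{-1}$.
\end{enumerate}
\end{definition}

If $p\in X_t$ and $y\in Y_t$, then $w_t(p)w^t(y)$ is the normal form of $py$. If
$t$ is periodic, then $n_t\neq 1$, and for $p\in X_t$ and $j\geq 0$ we have
\begin{equation}
\label{pump}
pn_t^j\in X_t\quad\text{and}\quad w_t(pn_t^j)=w_t(p)v_t^j.
\end{equation}

Since $N$ is amenable, there are finitely additive probability measures, defined
on all subsets of $P$, that are invariant under right multiplication by $N$. We
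call a subset of $P$ \textit{null} if all of these measures vanish on it. The
group $P$ is not null. Finite sets are null, and so are finite unions of null
sets. Because $N$ is normal, the right translate of a null set by any element of
$P$ is null. Finally, a set $W$ is null if there are infinitely many elements
$y$, all in one coset of $N$, for which the sets $Wy$ are pairwise disjoint.

\begin{lemma}
\label{L:Null}
If $t$ is not periodic and $Y_t$ is infinite, then $X_t$ is null.
\end{lemma}

\begin{proof}
Let $t=(q,e)$. We begin with a sufficient condition. Suppose that we can find a
type $(q',e')$, distinct elements $y_1,y_2,\ldots$ of one coset of $N$ in $P$,
and words $v_1,v_2,\ldots$ leading from $q$ to $q'$, such that
\begin{equation}
\label{transit}
e\overline{v_j}=y_je'\quad\text{for all } j.
\end{equation}
We claim that the sets $X_ty_j$ are then pairwise disjoint, so that $X_t$ is
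null. Indeed, suppose that $py_i=p'y_j$ with $p,p'\in X_t$ and $i\neq j$. By
Lemma \ref{L:Unique} we have $w_t(p)v_i=w_t(p')v_j$. By symmetry we may assume
that $w_t(p')=w_t(p)v$ for some word $v$. Then
$$e\overline ve^{-1}=p^{-1}p'=y_iy_j^{-1}$$
is a non-trivial element of $N$. So $v$ is a loop at $q$ that makes $t$ periodic,
and this contradiction proves the claim.

If some coset of $N$ contains infinitely many elements of $Y_t$, then
(\ref{transit}) holds with $e'=1$ and a suitable accept state $q'$. We may
therefore assume that $Y_t$ meets infinitely many cosets of $N$. Since $N$
contains its centralizer, the elements of $Y_t$ induce infinitely many
automorphisms of $N$. Since $N$ is finitely generated, there are $h\in N$ and
$x_1,x_2,\ldots\in Y_t$ such that the elements $h_j=x_jhx_j^{-1}$ are distinct.

Suppose that one of our measures gives $X_t$ mass greater than $1/m$. For each
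$j$, the $m$ sets $X_th_j^i$ with $0\leq i<m$ cannot be pairwise disjoint. So
there are $p,p'\in X_t$ and $0<i<m$, all depending on $j$, with $p'=ph_j^i$. The
words
$$w_t(p)w^t(x_j)\quad\text{and}\quad w_t(p')w^t(x_j)$$
are the normal forms of $px_j$ and $px_jh^i$. They have a $D$-matching, where
$D=Km\|h\|$ does not depend on $j$. Let $(a,b)$ be the first pair in the matching
with $a\geq|w_t(p)|$ and $b\geq|w_t(p')|$. At least one of these two inequalities
is an equality. Hence $w^t(x_j)$ has a prefix $v_j$ such that
$$\dist(pe\overline{v_j},\,p'e)\leq D\quad\text{or}\quad
\dist(pe,\,p'e\overline{v_j})\leq D.$$
In either case $e\overline{v_j}=h_j^ke'$, where $k=\pm i$ and
$\|e'\|\leq D+\|e\|$.

Pass to a subsequence along which $k$, $e'$ and the state to which $v_j$ leads
from $q$ are all constant. The elements $h_j^k$ of $N$ are distinct, by Property
(3) of Section \ref{S:Cusps}. Thus (\ref{transit}) holds with $y_j=h_j^k$, and
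$X_t$ is null after all.
\end{proof}

\begin{proposition}
\label{P:Periodic}
There is a finite set $\mathcal T$ of periodic types with the following property.
For every finite set $E\subset P$ and every $J\geq 0$, there are $p\in P$ and
types $t(x)\in\mathcal T$ such that
$$px\in X_{t(x)}n_{t(x)}^J\quad\text{for all } x\in E.$$
\end{proposition}

\begin{proof}
Let $C$ be the constant of Proposition \ref{P:Cover}. We consider only the
finitely many types $(q,e)$ with $\|e\|\leq C$, and we let $\mathcal T$ be the
set of periodic ones among them. Choose $T\geq 1$ greater than $|w^t(y)|$ for all
of these types $t$ for which $Y_t$ is finite, and all $y\in Y_t$.

By Proposition \ref{P:Cover}, for all but finitely many $p\in P$ there are
$p'\in P$ and a factorization $u_{p'}=wv$ with $|v|\geq T$, $\overline w=pe$ and
$\|e\|\leq C$. Let $q$ be the state reached by $w$, and let $t=(q,e)$. Then
$p\in X_t$ and $v=w^t(p^{-1}p')$, so $Y_t$ is infinite. By Lemma \ref{L:Null},
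the sets $X_t$ with $t\in\mathcal T$ therefore cover $P$ up to a null set.

For $t\in\mathcal T$, the set $X_tn_t^J$ is contained in $X_t$ by (\ref{pump}),
and the two sets have the same mass under each of our measures. Hence
$$W=P\setminus\bigcup_{t\in\mathcal T}X_tn_t^J$$
is null. So is the union of the sets $Wx^{-1}$ with $x\in E$, and any $p$ outside
this union has the required property.
\end{proof}

The next lemma says that a long periodic ending of one word forces a removable
loop near the end of any nearby word.

\begin{lemma}
\label{L:Delete}
Let $t$ be a periodic type, $t'$ any type, $x\in P$ and $b\geq 1$. The following
holds for all sufficiently large $J$. If $p\in X_tn_t^J$ and $px\in X_{t'}$, then
there are a factorization $w_{t'}(px)=\alpha v\beta$ and an integer $a$ such that
\begin{enumerate}
\item $a$ and $|v|$ are positive multiples of $b$, and $|v\beta|\leq J$,
\item $pn_t^{-a}x\in X_{t'}$ and $w_{t'}(pn_t^{-a}x)=\alpha\beta$.
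\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=(q,e)$ and $t'=(q',e')$. In this proof a number is called bounded if it
has a bound that depends only on $t$, $t'$, $x$ and $b$. Fix words $\varepsilon$
and $\varepsilon'$ that lead from $q$ and $q'$ to accept states. The words
$w_t(p)\varepsilon$ and $w_{t'}(px)\varepsilon'$ lie in $L$, and the distance
between their values is bounded. So they have a $D$-matching with $D$ bounded.

By (\ref{pump}), the word $w_t(p)$ ends in $v_t^J$. For $0\leq j\leq J$, removing
the suffix $v_t^j$ from it leaves a prefix of value $pn_t^{-j}e$. Let $\alpha_j$
be a prefix of $w_{t'}(px)\varepsilon'$ that is matched with this one. Then
$|\alpha_j|$ does not increase with $j$, and
$$\overline{\alpha_j}=pn_t^{-j}e\,\delta_j\quad\text{with}\quad
\|\delta_j\|\leq D.$$
Since $n_t$ has infinite order, a given prefix equals $\alpha_j$ for a bounded
number of indices $j$. So $\alpha_j$ is a prefix of $w_{t'}(px)$ for all but a
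bounded number of indices. If $J$ is large, the pigeonhole principle now gives
bounded indices $j<k$ such that $\alpha_j$ and $\alpha_k$ are prefixes of
$w_{t'}(px)$ that reach the same state, and
$$\delta_j=\delta_k,\qquad j\equiv k \pmod b,\qquad
|\alpha_j|\equiv|\alpha_k| \pmod b.$$

Put $a=k-j$ and $\alpha=\alpha_k$, and write $\alpha_j=\alpha v$ and
$w_{t'}(px)=\alpha v\beta$. We have
$\overline\alpha=pn_t^{-a}p^{-1}\,\overline{\alpha v}$. So $v$ is not empty, and
the word $\alpha\beta$, which reaches $q'$, has value $pn_t^{-a}xe'$. Finally,
the value of $v\beta$ is $\delta_k^{-1}e^{-1}n_t^kxe'$, so $|v\beta|$ is bounded
by Lemma \ref{L:Unique}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}
\label{T:Main}
Every cusp pair $(P,N)$ in an asynchronously automatic group has a translation.
\end{theorem}

\begin{proof}
Let $\mathcal T$ be as in Proposition \ref{P:Periodic}. For $t\in\mathcal T$, let
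$z_t$ be the root of $n_t$, and write $n_t=z_t^{b_t}$ with $b_t\geq 1$. Fix a
finite symmetric generating set $S$ of $N$ with $1\in S$, and let $|\cdot|_S$ be
its word length.

We will show that one of the elements $n_t$ is a translation. First we compare
the directions of the loops at nearby points, and this gives a finite conjugacy
class. Next we compare the numbers of times that the loops are repeated, and this
shows that the powers of some $n_t$ grow linearly in $N$. Last, we turn the
linear growth into a homomorphism.

\medskip
\begin{center}
\textbf{Nearby loops are parallel.}
\end{center}

Let $t,t'\in\mathcal T$ and $x\in P$. We claim that for all large $J$,
\begin{equation}
\label{parallel}
p\in X_tn_t^J\ \text{ and }\ px\in X_{t'}n_{t'}^J
\quad\Longrightarrow\quad x^{-1}z_tx=z_{t'}.
\end{equation}
Apply Lemma \ref{L:Delete} with $b=|v_{t'}|$, and write $|v|=kb$. The word
$w_{t'}(px)$ ends in $v_{t'}^J$, and $|v\beta|\leq J$, so the factor $v$ lies
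inside this suffix. Deleting a factor of length $kb$ from $v_{t'}^J$ leaves
$v_{t'}^{J-k}$. Computing the value of $\alpha\beta$ in two ways, we obtain
$pn_t^{-a}x=pxn_{t'}^{-k}$. Thus $x^{-1}n_t^ax=n_{t'}^k$ with $a,k\geq 1$, and
taking roots gives (\ref{parallel}).

Choose a finite set $E_0\subset P$, containing $1$, as follows. For each
$t\in\mathcal T$ such that $z_t$ has infinitely many conjugates in $P$, put into
$E_0$ an element $x$ for which $x^{-1}z_tx$ is not one of the roots $z_{t'}$ with
$t'\in\mathcal T$. Given $k\geq 1$, let $E_1$ be a ball about $1$ in
$(N,|\cdot|_S)$ that contains $n_t^k$ for every $t\in\mathcal T$.

Apply Proposition \ref{P:Periodic} to $E=E_0\cup E_1$, with $J$ so large that
(\ref{parallel}) holds for all $t,t'\in\mathcal T$ and all $x\in E$. We obtain a
point $p_k$ and types $t(x)$, which depend on $k$, with $p_kx\in X_{t(x)}$ for
all $x\in E$. By (\ref{parallel}) and the choice of $E_0$, the element $z_{t(1)}$
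has finitely many conjugates in $P$. It is therefore central in $N$, and
(\ref{parallel}) gives
\begin{equation}
\label{same}
z_{t(x)}=z_{t(1)}\quad\text{for all } x\in E_1.
\end{equation}

\medskip
\begin{center}
\textbf{Nearby periodic endings have nearly the same length.}
\end{center}

For $t\in\mathcal T$ and $p\in X_t$, define
$$\varphi_t(p)=b_t\cdot\max\{j\geq 0 : p\in X_tn_t^j\}.$$
The maximum exists by (\ref{pump}), and
$\varphi_t(pn_t)=\varphi_t(p)+b_t$. We claim that there is a constant $B\geq 1$
with the following property. If $t,t'\in\mathcal T$ have the same root $z$, and
$z$ is central in $N$, then
\begin{equation}
\label{lipschitz}
\varphi_t(p)\leq\varphi_{t'}(ps)+B
\quad\text{whenever } p\in X_t,\ s\in S \text{ and } ps\in X_{t'}.
\end{equation}
There are finitely many choices of $t$ and $t'$, so we may fix them. Choose $J$
so that Lemma \ref{L:Delete} holds, with $b=b_{t'}$, for each of the finitely
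many elements $x=sz^{-i}$ with $s\in S$ and $0\leq i<b_t$. We show that $B=b_tJ$
works.

Let $m=\varphi_{t'}(ps)$, and suppose that $\varphi_t(p)>m+b_tJ$. Write
$m=b_tj+i$ with $0\leq i<b_t$, and put
$$p'=pn_t^{-j},\qquad x=sz^{-i}.$$
Then $p'\in X_tn_t^J$. Since $z$ commutes with $s$, we also have
$p'x=psz^{-m}\in X_{t'}$. Lemma \ref{L:Delete} gives a positive multiple $a$ of
$b_{t'}$ such that
$$p'n_t^{-a}x=psz^{-m-ab_t}\in X_{t'}.$$
The number $m+ab_t$ is a multiple of $b_{t'}$, so $\varphi_{t'}(ps)\geq m+ab_t$.
This contradicts the definition of $m$ and proves (\ref{lipschitz}).

\medskip
\begin{center}
\textbf{The powers of some $n_t$ grow linearly.}
\end{center}

Return to the point $p_k$, and write $t=t(1)$. Let $1=x_0,x_1,\ldots,x_l=n_t^k$
be a geodesic in $N$. It lies in $E_1$. By (\ref{same}), we may apply
(\ref{lipschitz}) once with $s=1$ at the point $p_kx_l$, and then once along each
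edge of the geodesic. This gives
$$\varphi_t(p_k)+kb_t=\varphi_t(p_kn_t^k)
\leq\varphi_{t(x_l)}(p_kx_l)+B\leq\varphi_t(p_k)+B(l+1).$$
Hence $|n_t^k|_S\geq k/B-1$. The constant $B$ does not depend on $k$, and some
type $t$ occurs as $t(1)$ for infinitely many $k$. For this type, the element
$n=n_t$ has finitely many conjugates in $P$, is central in $N$, and satisfies
$$\ell=\lim_{k\rightarrow\infty}\frac{|n^k|_S}{k}>0.$$
The limit exists by subadditivity, which also gives $|n^k|_S\geq\ell|k|$ for all
$k\in\Z$.

\medskip
\begin{center}
\textbf{The element $n$ is a translation.}
\end{center}

For $g\in N$, put
$$F(g)=\inf_{k\in\Z}\left(|gn^k|_S-\ell k\right)\geq -|g|_S.$$
Then $F(gn)=F(g)+\ell$. Since $n$ is central, $|F(gx)-F(g)|\leq|x|_S$ for all
$x\in N$. Let $\chi(x)$ be the average of the bounded function
$g\mapsto F(gx)-F(g)$ under a right-invariant mean on $N$. Then
$\chi:N\rightarrow\R$ is a homomorphism with $\chi(n)=\ell>0$. Thus $n$ has
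infinite order in $N/[N,N]$.
\end{proof}

In dimension three, Theorem \ref{T:Main} extends the results of \cite{ECHLPT} and
\cite{Brady} on Nil and Sol from groups to subgroups.

\begin{corollary}
Let $G$ be asynchronously automatic with $\cd G\leq 3$. Then $G$ has no subgroup
$\Z^2\rtimes_\psi\Z$ with $\psi\in SL_2(\Z)$ of infinite order.
\end{corollary}

\begin{proof}
After replacing $\psi$ by $\psi^2$, we may assume that $\psi$ is unipotent or
hyperbolic. The group $P=\Z^2\rtimes_\psi\Z$ has $H_3(P;\Q)\neq 0$. In the
unipotent case $(P,P)$ is a cusp pair, and the center of $P$ has finite image in
$P/[P,P]$. In the hyperbolic case $(P,\Z^2)$ is a cusp pair, and every non-zero
vector has an infinite $\psi$-orbit. Neither pair has a translation.
\end{proof}

Combining Theorem \ref{T:Main} with the description of the cusps gives the
classification announced in the introduction.

\begin{theorem}
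\label{T:Lattices}
Let $\Gamma$ be an irreducible non-uniform lattice in a connected semisimple Lie
group with trivial center and no compact factors, and let $X$ be the symmetric
space. Let $G$ be any group that contains $\Gamma$ with finite index. The
following are equivalent.
\begin{enumerate}
\item $G$ is asynchronously automatic.
\item $G$ is automatic.
\item $X$ is a real hyperbolic space.
\end{enumerate}
Moreover, if (3) fails, then $\Gamma$ does not embed in any asynchronously
automatic group of rational cohomological dimension $\cd\Gamma$.
\end{theorem}

\begin{proof}
If (3) holds, then $\Gamma$ is geometrically finite, so it is automatic
\cite[Chapter 11]{ECHLPT}. A group with an automatic subgroup of finite index is
automatic \cite[Chapter 4]{ECHLPT}, and this gives (2). Every automatic group is
asynchronously automatic, so (2) implies (1).

If (3) fails, then $\Gamma$ has a cusp pair with no translation, by Proposition
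\ref{P:Cusp}. This is also a cusp pair in every group that contains $\Gamma$ and
has the same rational cohomological dimension. By Theorem \ref{T:Main}, no such
group is asynchronously automatic. In particular, (1) fails.
\end{proof}

For example, let $\mathcal O$ be the ring of integers of a number field, and let
$n\geq 2$. Then $SL_n(\mathcal O)$ is asynchronously automatic exactly when $n=2$
and the field is $\Q$ or imaginary quadratic. The Picard modular groups in
$PU(n,1)$ and the Siegel modular groups $Sp_{2n}(\Z)$ are not asynchronously
automatic for any $n\geq 2$.

\medskip

\textbf{Conclusion}. Two features of a cusp were used in the proof. Its dimension
forces normal forms to pass close to it, and its normal nilpotent subgroup
supplies the invariant measures that force loops. Cocompact lattices have no
cusps, and our argument says nothing about those of higher rank. It also leaves
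aside reducible lattices, where one factor may supply a translation. On the other
hand, Theorem \ref{T:Main} makes no reference to Lie groups, and it can be
applied to any group in which a cusp pair can be found.

\end{document}
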